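# Multiplet Quantization and a Diffractive Ring in the Open Quantum Baker Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the semiclassical limit of the resonance determinant of the quantum baker map when a sharp position window traps finitely many cycles. It is the product of a periodic-orbit factor and a diffractive factor that does not depend on the dimension $N$. This proves the action-quantized multiplet law inside every plateau of period $T\ge2$. For $k$ cycles it also identifies all other resonances of modulus above $2^{-1/2-1/k}$. For one cycle this radius is optimal: of order $\log_2N$ resonances can gather on the circle $|\lambda|=2^{-3/2}$, although the repeller is a finite set.

---

When an open system traps a single hyperbolic orbit, its resonances form ladders fixed by the action and stability of that orbit [1]. The same holds for a cat map cut off smoothly around its fixed point [2]. Rigorous work on Fourier-quantized open baker maps, such as Ref. [3], also uses smooth cutoffs. A projective opening falls outside these results because it diffracts. Diffraction modifies the traces of the closed baker map [4], and it generates strings of resonances in scattering by corners and cones [5].

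For the baker map with a sliding window, Ermann proposed that a surviving cycle of period $T$ yields $T$ resonances of modulus $2^{-1/2}$, with phases set by its action [6]. The law rests on a semiclassical argument and on numerical spectra. It has since been tested along a cascade of coexisting cycles [7]. That work also found an eigenvalue nearly independent of $N$, and matched it numerically to an operator describing the map near momentum zero. Ermann and Carlo observed a further band of faster resonances and attributed it to the window edges [8]. To our knowledge none of these findings has been proved. (Reference [7] announces a study of resonance counts at zero entropy, which we have not seen.)

In this Letter we derive one asymptotic formula for the determinant, valid beyond the pressure bound. It proves the multiplet law with an error estimate, and shows that exactly one other family of resonances exists in its domain. We then prove that the domain is limited by a ring of resonances whose number grows logarithmically. The proofs are in the Supplemental Material. All numerical spectra quoted are those of Refs. [7,8].

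*Model.*—Let $N$ be even and $n=\lfloor\log_2N\rfloor$. Sites are labeled by half-integers $x\in(0,N)$, with $q=x/N$. The Balazs-Voros-Saraceno propagator [9] is $U=G_N^\dagger(G_{N/2}\oplus G_{N/2})$, where $G_N(x,y)=N^{-1/2}e^{-2\pi ixy/N}$. A geometric sum gives its entries [8],

$$U(x,y)=\frac{i\,[s+\sigma(x)]}{\sqrt2\,N\sin(\pi d/N)},\qquad d=x-2y+\epsilon N, \tag{1}$$

where $\epsilon=\lfloor2y/N\rfloor$, $s=(-1)^\epsilon$ and $\sigma(x)=e^{i\pi x}$.

The window is $W=[a,b]\subset(0,1)$, with center $q_c$ and width $w$. A *lattice window* consists of the sites $x_a\le x<x_b$, where $x_a=Na+O(1)$ and $x_b=Nb+O(1)$. If $\Pi$ projects on it, the resonances are the eigenvalues of $\mathcal U=U\Pi$.

*Classical pruning.*—We call $W$ *regular* if it contains finitely many cycles of the doubling map, and the orbits of $a$ and $b$ leave $W$ without returning to an edge. We call it *generic* if, in addition, these orbits do not meet $1/2$ before leaving.

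At $w=1/2$, every window in the interior of a plateau with $T\ge2$ is regular. Indeed, a closed half circle contains exactly one minimal invariant set [10], here a cycle that avoids the edges. An orbit that stays in $W$ therefore accumulates on the cycle. A point near the cycle has a unique preimage in $W$, which lies nearer still, so the orbit must have started on the cycle. Hence the edges escape. They cannot return to an edge, because $2a\equiv2b$ would then be periodic in $W$. The window is generic unless $q_c$ is dyadic.

Almost every symmetric window below the Thue-Morse threshold [7,11] is also generic, since almost every edge has a dense orbit.

*Semiclassical quantization.*—A cycle $\mathcal O$ of period $T$ has action phase $\Phi_{\mathcal O}=2\pi N\sum_{q\in\mathcal O,\,q>1/2}q$ [6]. Define

$$Z(z)=\prod_{\mathcal O}\prod_{j\ge0}\bigl(1-2^{-jT}\zeta_{\mathcal O}\bigr),\qquad \zeta_{\mathcal O}=(z/\sqrt2)^Te^{i\Phi_{\mathcal O}} . \tag{2}$$

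Let $W_0$ and $W_1$ be the parts of $W$ below and above $1/2$. On $L^2(W)$ define

$$(\mathcal Lf)(q)=\frac{i}{\sqrt2}\sum_{\epsilon=0,1}\int_{W_\epsilon}\frac{f(q')\,dq'}{\sin\pi\,[\,q-2q'+i(-1)^\epsilon0\,]} . \tag{3}$$

This operator propagates slowly varying waves. The idea of such an $N$-independent operator at momentum zero is due to Ref. [7].

**Theorem 1.** *Let $W$ be regular, with $k$ cycles. The nonzero spectrum of $\mathcal L$ consists of eigenvalues $\Lambda_j$ of finite multiplicity, and $D(z)=\prod_j(1-z\Lambda_j)$ is entire. For every $R<2^{1/2+1/k}$ (every $R$ if $k=0$), uniformly in $|z|\le R$,*

$$\det(1-z\,\mathcal U)=Z(z)\,D(z)+O\!\left(\frac{n^C}{N}\,\max\{1,|z|/\sqrt2\}^{kn}\right). \tag{4}$$

The error is bounded by a negative power of $N$, and $Z$ takes only finitely many forms as $N$ varies. Rouché's theorem therefore applies. Counted with multiplicity, the resonances with $|\lambda|>2^{-1/2-1/k}$ are asymptotically the $\Lambda_j$ and the multiplets

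$$2^{-1/2}\,e^{i(\Phi_{\mathcal O}+2\pi l)/T},\qquad l=0,\dots,T-1, \tag{5}$$

and there are no others. A member of (5) that gives a simple zero of $ZD$ is accurate to $O(n^C/N)$. For a generic window with one cycle the error is $O(1/N)$, the rate seen numerically in Ref. [6].

Diffractive eigenvalues exist even when no orbit survives, because of the sum rule

$$\sum_j\Lambda_j=-\frac{i}{\sqrt2\,\pi}\,\ln\frac{\tan(\pi b/2)}{\tan(\pi a/2)}\neq0 . \tag{6}$$

Whether the multiplets lead the spectrum thus depends on the spectral radius of $\mathcal L$, in which $N$ does not appear. We settle this for the central window.

**Proposition.** *For $q_c=w=1/2$, all $|\Lambda_j|\le0.685<2^{-1/2}$. Hence the period-2 doublet gives the two leading resonances for all large $N$.*

Reference [8] finds an isolated resonance of modulus about $0.49$ in this window. For $k=4$ the threshold of Theorem 1 is $2^{-3/4}\simeq0.595$. Reference [7] finds the 30 multiplet members and one diffractive eigenvalue above this value, and the rest of the spectrum below $0.58$.

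*Diffractive ring.*—For one cycle, Eq. (4) stops at the second rung of the ladder (2). The reason can be pictured as follows. A wave that spends $n$ steps near the orbit loses a factor $2^{-n/2}$ in amplitude. An edge then sends a fraction $1/N$ back through the tail of the kernel (1). This loop closes when $|\lambda|^n\sim N^{-3/2}$.

Let $\mathcal N$ be the number of resonances with $\bigl||\lambda|-2^{-3/2}\bigr|<\varepsilon$, for a small fixed $\varepsilon>0$.

**Theorem 2.** *Let $w=1/2$, and let $q_c$ lie in the interior of a plateau with $T\ge2$. As $N\to\infty$:*

*(a) If $q_c$ is not dyadic, then $\mathcal N\le[3+O(\varepsilon)]\,n$. Among a lattice window and its translates by one and two sites, at least one has $\mathcal N\ge[1-o(1)]\,n$.*

*(b) If $q_c=1/2$ and the lattice window is symmetric, then $\mathcal N\ge[1-o(1)]\,n$.*

The number of resonances above a fixed modulus is therefore unbounded, whereas a fractal Weyl law with exponent zero would keep it finite. The circle $2^{-3/2}\simeq0.354$ lies within the band between $0.3$ and $0.45$ seen in Ref. [8].

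*Conclusions.*—For regular windows, the outer spectrum of the sharply opened baker map consists of orbit multiplets and the eigenvalues of one integral operator. With a single trapped cycle, this description holds down to a ring produced by diffraction.

Several questions remain open. We have not treated windows that contain the corner or have positive entropy. We have not shown that the radius in Theorem 1 is optimal for $k\ge2$, or that the ring occurs for every lattice window. Away from the central window we have not decided whether $\mathcal L$ has spectral radius below $2^{-1/2}$.

---

## Supplemental Material

A quantity is *negligible* if it is $O(N^{-A})$ for every $A$. We repeatedly use a consequence of Hadamard's three-circle theorem.

**Continuation principle.** *Suppose a function is holomorphic in a fixed disc, bounded by a power of $N$ on each smaller disc, and negligible in a fixed neighborhood of $z=0$. Then it is negligible on each smaller disc.*

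### S1. A neighborhood of the repeller

Write $\tau_\epsilon q=(q+\epsilon)/2$ and $c=1/2$. Let $\Sigma=\{a,b,c\}\cap W$ if $W$ is generic, and $\Sigma=\{a,b\}$ otherwise. Let $\Gamma$ be the set of points of $W$ whose orbit stays in $W$ forever or reaches $\Sigma$ before leaving. It is compact, since a limit of points with growing hitting times never leaves $W$. By the choice of $\Sigma$, the set $\tau_\epsilon\Gamma$ contains no edge.

Let $V$ be the closed $\rho$-neighborhood of $\Gamma$, with $\rho$ small. Then $\tau_\epsilon$ maps each component of $V$ either well outside $W$, or well inside $W$ and within $\rho/2$ of $\Gamma$. In the second case we draw an arrow labeled $\epsilon$ to the component containing the image.

The closed paths of this finite graph correspond to the periodic points in $W$. Two different loops through one vertex would generate infinitely many cycles, so the graph has exactly $k$ loops and they are disjoint. Since $V$ avoids $0$ and $1$, runs of equal labels along a path have length at most some $r$.

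By compactness there are $m$ and $\delta\ll\rho$ with the following property. Every chain $q_0,\dots,q_m$ within $\delta$ of $W$, with $|q_{i+1}-2q_i|\le\delta$ mod 1, starts within $\rho/4$ of $\Gamma$.

### S2. Splitting off the tails

Choose a complex function $\chi$ of Gevrey class 2, supported in $(-\delta,\delta)$, with

$$\chi(0)=1,\qquad \mathrm{p.v.}\!\int\chi(u)\,\frac{du}{u}=i\pi .$$

An even bump times $1+i\,\mathrm{const}\cdot u$ will do. For each $\epsilon$ and all half-integers $x,y$, set

$$B_\epsilon(x,y)=\frac{i\,[s+\sigma(x)]\,\chi(d/N)}{\sqrt2\,\pi d},\qquad B=\Pi(B_0+B_1)\Pi,\qquad K=\Pi U\Pi-B .$$

Then $K(x,y)=N^{-1}[\kappa_0+\sigma(x)\kappa_1](x/N,y/N)$, where

$$\kappa_1(q,q')=\frac{i}{\sqrt2}\Bigl[\frac1{\sin\pi u}-\frac{\chi(u)}{\pi u}\Bigr],\qquad \kappa_0=s\kappa_1,\qquad u=q-2q'+\lfloor2q'\rfloor .$$

The kernel $\kappa_0$ is smooth, even at $q'=c$. The kernel $\kappa_1$ is smooth except for a jump $i\sqrt2/\sin\pi q$ at $q'=c$. In particular $K$, and hence $B$, is uniformly bounded on $\ell^2$.

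**Plane waves.** Let $e_p(x)=e^{2\pi ipx}$ and

$$\mu_\epsilon(\nu)=\frac12+\frac{is}{2\pi}\,\mathrm{p.v.}\!\int\chi(u)e^{-i\pi\nu u}\,\frac{du}u .$$

Then $\mu_0+\mu_1=1$ and $\mu_0(0)=0$. Also $\mu_0$ tends rapidly to $1$ at $+\infty$ and to $0$ at $-\infty$.

Let $|p|<1$ stay a fixed distance from $\pm1$. Apply Poisson summation to $\sum_d\chi(d/N)e^{-i\pi pd}/d$, where $d\in x+1+2\mathbb Z$. The zero mode is half the principal-value integral above, at $\nu=Np$. Up to negligible terms, the other modes sum to $\frac\pi2\cot\frac{\pi(x+1)}2=\frac{i\pi}2\sigma(x)$. Thus, with a negligible error,

$$B_\epsilon e_p(x)=2^{-1/2}e_p(\eta)\bigl[\mu_\epsilon(Np)-s\,\sigma(x)\,\mu_{1-\epsilon}(Np)\bigr],\qquad \eta=\frac{x+\epsilon N}2 . \tag{S1}$$

The exact image is also a combination of two plane waves with bounded coefficients. After $t$ steps the error is therefore $C^t$ times a negligible quantity.

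Call a wave *fast* if $p\in(0,1)$ stays a fixed distance from $0$ and $1$. For fast waves (S1) reads

$$B_\epsilon e_p(x)=2^{-1/2}e^{2\pi i\epsilon\eta}e_p(\eta), \tag{S2}$$

and the new momentum is $(p+\epsilon)/2$. Because runs are bounded, a fast wave stays fast along every path. A momentum starting in $[\frac14,\frac34]$ stays in $[c_0,1-c_0]$, with $c_0=2^{-r-2}$.

**Slow waves die out.** For any word with runs of length at most $r$, and any real $\nu$,

$$\Bigl|\prod_{j=1}^t\mu_{\epsilon_j}(2^{1-j}\nu)\Bigr|\le C^t\,2^{-c_1t^2},\qquad c_1>0. \tag{S3}$$

Indeed, each block of $r+1$ letters contains both symbols. If the block starts at frequency $\nu'$, it contributes at most $C\min\{|\nu'|,|\nu'|^{-1}\}$. The first bound comes from $\mu_0(0)=0$, and the second from the decay of $\mu_0$ or $\mu_1$. Multiplying over the blocks gives (S3).

**The diffractive determinant.** Let $\mathcal B_\epsilon$ have the kernel $is\chi(u)/[\sqrt2\,\pi(u+is0)]$, with $u=q-2q'+\epsilon$. It sends $e^{2\pi i\nu q}$ to $2^{-1/2}\mu_\epsilon(\nu)e^{2\pi i\nu\tau_\epsilon q}$. Put $\mathcal B=1_W(\mathcal B_0+\mathcal B_1)1_W$. Then $\mathcal L=\mathcal B+\hat\kappa_0$, where $\hat\kappa_0$ is the integral operator with kernel $\kappa_0$.

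All but the last $m$ steps of $\mathcal B^t$ take place in $V$, where they follow paths of the graph and the cutoffs are inactive. By Plancherel's theorem and (S3), $\|\mathcal B^t\|\le C^t2^{-c_1t^2}$ after adjusting the constants. Hence

$$D(z)=\det\bigl[1-z\hat\kappa_0(1-z\mathcal B)^{-1}\bigr]$$

is entire. It is the perturbation determinant of $\mathcal L$ relative to an operator with spectrum $\{0\}$. Its zeros are therefore the $1/\Lambda_j$, with algebraic multiplicity [12].

The singular values of $\hat\kappa_0$ are $O(e^{-\mathrm{const}\sqrt j})$, and $\ln\|(1-z\mathcal B)^{-1}\|\le C\ln^2(2+|z|)$. So $D$ has order zero, and Hadamard factorization gives $D=\prod_j(1-z\Lambda_j)$. Finally $\sum_j\Lambda_j=\int_W\kappa_0(q,q)\,dq$, which is Eq. (6).

### S3. The orbit resolvent

For a continuous variable $\xi\in NV$, define

$$(\mathcal Mf)(\xi)=2^{-1/2}\sum_{\epsilon}e^{2\pi i\epsilon\eta}f(\eta),\qquad\eta=\frac{\xi+\epsilon N}2 ,$$

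where the sum runs over the arrows leaving the component of $\xi/N$. This is a position-space form of the semiclassical transfer operator of Ref. [13]. It is uniformly bounded on $C^2(NV)$.

Let $P(z)=\prod_{\mathcal O}(1-\zeta_{\mathcal O})(1-2^{-T}\zeta_{\mathcal O})$, and let $\Delta_P(z)$ be the distance from $z$ to its zeros. These zeros lie in a finite set independent of $N$. Put

$$\gamma=\frac{|z|}{\sqrt2},\qquad Y(z)=\sum_{t=0}^n\gamma^t+\frac{\gamma^n}{\Delta_P(z)} .$$

**Lemma 1.** *$P(z)(1-z\mathcal M)^{-1}$ extends holomorphically to $|z|<2^{5/2}$. On each smaller disc, $\|(1-z\mathcal M)^{-1}\|\le CY^k$.*

*Proof.* The resolvent is block triangular along the graph. It is a finite sum of products of bounded operators and loop resolvents, with each loop occurring at most once. It suffices to treat one loop.

Let $\xi_*/N$ be the cycle point in one of its components. Let $p_*=\sum_{j\ge1}\epsilon_j2^{-j}$, with the labels read around the loop from there. Write $f(\xi_*+u)=e_{p_*}(u)f_*(u)$. Then $z^T\mathcal M^T$ acts as $f_*(u)\mapsto\zeta f_*(2^{-T}u)$, with $\zeta=\zeta_{\mathcal O}$. For $i_0=\lceil n/T\rceil$,

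$$\sum_{i\ge0}\zeta^if_*(2^{-Ti}u)=\sum_{i<i_0}\zeta^if_*(2^{-Ti}u)+\zeta^{i_0}\Bigl[\frac{f_*(0)}{1-\zeta}+\frac{f_*'(0)\,2^{-Ti_0}u}{1-2^{-T}\zeta}\Bigr]+\sum_{i\ge i_0}\zeta^i r_i(u). \tag{S4}$$

Here $r_i$ is the Taylor remainder. Since $|u|\le N$, its $C^2$ norm is at most $C2^{-2T(i-i_0)}\|f\|_{C^2}$. The last series converges for $|\zeta|<2^{2T}$, and the bound follows. ∎

If $k=0$, then $\mathcal M$ is nilpotent and any radius may replace $2^{5/2}$. From now on $z$ lies in a fixed smaller disc, with $\Delta_P(z)\ge N^{-2}$.

### S4. Resolvent and determinant of $B$

Rows of $B$ in $V$ involve only columns in $V$. By the chain property, the block of $B$ outside $V$ is nilpotent. So only the block $B_V$ affects the determinant.

Iterate (S1) along the graph, starting from $e_p$ with $|p|\le\frac12$. Let $S_t$ be the part that takes the first term of (S1) at all $t$ steps. Let $f_t$ be the part that takes the second term for the first time at step $t$.

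On each component of $V$, both are combinations of plane waves. By (S3), their coefficients have total size at most $C^t2^{-c_1t^2}$. The momentum of $f_t$ is $\frac12+2^{-t}p\in[\frac14,\frac34]$, so by (S2) it then evolves under $\mathcal M$. Put

$$S=\sum_{t\ge0}z^tS_t,\qquad F=(1-z\mathcal M)^{-1}\sum_{t\ge1}z^tf_t .$$

For $p\in[\frac14,\frac34]$ we may instead take $S=0$ and $F=(1-z\mathcal M)^{-1}e_p$. In both cases $\sup|F|\le CY^k$.

**Lemma 2.** *The inverse $(1-zB)^{-1}$ exists and is bounded by a power of $N$. Up to negligible errors, $(1-zB)^{-1}e_p=S+F$ on $V$, and $\det(1-zB)/Z(z)=1$.*

*Proof.* The function $P(z)[(1-zB_V)(S+F)-e_p]$ is negligible for small $z$, by (S1) and (S2). Lemma 1 and the continuation principle extend this to the whole disc.

Every vector is a superposition of the $e_p$ with $|p|\le\frac12$. We thus obtain an operator $\mathcal R(z)$ such that $P\mathcal R$ is holomorphic and polynomially bounded, and $(1-zB_V)\mathcal R-1$ is negligible. This proves the claims about the inverse.

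Next, $\operatorname{Tr}B^t$ is the sum over closed paths of length $t$ of the traces of $B'=B_{\epsilon_1}\cdots B_{\epsilon_t}$. No cutoffs appear, since the chains that contribute stay within $\delta$ of a cycle. The kernel satisfies $B'(x+2^t,y+1)=B'(x,y)$. For $p\in\mathbb Z/(2^t-1)$ and any fixed $y$, this gives

$$\operatorname{mean}_x\bigl(\overline{e_p}\,B'e_p\bigr)=2^{-t}\sum_xB'(x,y)\,e_p(y-x).$$

Summing over $p$ mod 1 selects $x=y+(2^t-1)j$, for which $B'(x,y)=B'(y-j,y-j)$. Therefore

$$(1-2^{-t})\operatorname{Tr}B'=\sum_p\operatorname{mean}_x\bigl(\overline{e_p}\,B'e_p\bigr).$$

Only waves that return to their initial momentum contribute, and there are two cases.

- If $|p|<c_0$, only the slow part can return. This forces $p=0$, and its weight vanishes because $\mu_0(0)=0$.
- Otherwise (S2) applies. It forces $p=p_*$ and gives $2^{-t/2}e^{i\Phi_{\mathcal O}t/T}$.

Up to $C^t$ times a negligible error,

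$$\operatorname{Tr}B^t=\sum_{\mathcal O:\,T\mid t}\frac{T\,2^{-t/2}e^{i\Phi_{\mathcal O}t/T}}{1-2^{-t}} .$$

These are the Taylor coefficients of $-zZ'/Z$. So $P(z)[\operatorname{Tr}(B_V\mathcal R)+Z'/Z]$ is negligible near $0$, and by continuation throughout the disc. Integrating the logarithmic derivative from $0$, along a path that avoids the zeros of $P$, finishes the proof. ∎

### S5. Proof of Theorem 1

**Reduction to the tails.** Multiply $\kappa_0$ and $\kappa_1$ by a smooth cutoff in $q$, equal to $1$ on $V\cup W$ and vanishing within $\delta$ of $0$ and $1$. Expanding in a Fourier series in $q$ gives

$$K=\sum_\alpha e_{p_\alpha}\langle1_Wv_\alpha,\cdot\,\rangle,\qquad\langle v,\psi\rangle=\frac1N\sum_xv(x/N)\,\psi(x).$$

The *slow* indices have $p_\alpha=l/N$ and come from $\kappa_0$. The *fast* indices have $p_\alpha=\frac12+l/N$ and come from $\kappa_1$. Here $l\in\mathbb Z$, and $1_W$ denotes the lattice window. Sylvester's identity gives

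$$\det(1-z\,\mathcal U)=\det(1-zB)\det(1-\mathcal K_N),\qquad(\mathcal K_N)_{\alpha\alpha'}=z\,\langle1_Wv_\alpha,(1-zB)^{-1}e_{p_{\alpha'}}\rangle .$$

Every piecewise $C^j$ norm of $v_\alpha$ decays faster than any power of $l$. The entrywise estimates below cost one such norm and a fixed power of $1+|l'|$. They therefore hold in trace norm after conjugation by a fixed power of $1+|l|$. Columns with $|l'|>N/4$ are absorbed in the errors, by the polynomial bound of Lemma 2.

**Moving the rows into $V$.** Let $\phi$ be smooth, equal to $1$ within $\rho/4$ of $\Gamma$, and supported within $\rho/2$ of it. Define

$$v^{(0)}=v_\alpha,\qquad v^{(i+1)}=(B_0+B_1)^{\mathsf T}\bigl[(1-\phi)1_Wv^{(i)}\bigr].$$

The recursion stops after $m$ steps, by the chain property. Put $\bar v=\sum_iz^iv^{(i)}$ and $g=\phi1_W\bar v$. The resolvent identity and Lemma 2 give, up to negligible errors,

$$\langle1_Wv_\alpha,(1-zB)^{-1}e_p\rangle=\langle(1-\phi)1_W\bar v,e_p\rangle+\langle g,S\rangle+\langle g,F\rangle . \tag{S5}$$

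Suppose first that $W$ is generic. Then $(1-\phi)1_Wv^{(0)}$ is smooth. For a smooth $v$, pairing with (S1) and inverting the Fourier transform shows that $B_\epsilon^{\mathsf T}v$ is negligibly close to the samples of the smooth function $\mathcal B_\epsilon^{\mathsf T}v$. So the $v^{(i)}$ with $i\ge1$ may be replaced by their smooth continuum versions.

For $p=l'/N$, the function $S(Nq)$ equals $(1-z\mathcal B)^{-1}e^{2\pi il'q}$ on $V\cap W$. The first two terms of (S5) are then Riemann sums, with error $O(1/N)$, for

$$\int_Wv_\alpha\,(1-z\mathcal B)^{-1}e^{2\pi il'q}\,dq .$$

For a fast column these two terms are negligible. Let $\mathcal K(z)$ be the matrix with $z$ times this integral in the slow columns and zeros in the fast columns. By Sylvester's identity, $\det(1-\mathcal K)=D(z)$.

**The fast term.** Choose a smooth periodic function $h(p)=\sum_jh_je^{2\pi ijp}$ equal to $(1-e^{2\pi ip})^{-1}$ on $[c_0,1-c_0]$. Set

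$$\tilde F(x)=\sum_{|j|\le\rho N/8}h_jF(x+j).$$

On the support of $g$ we have $\tilde F(x)-\tilde F(x+1)=F(x)$ up to a negligible error. For small $z$ this holds because $F$ is a sum of fast waves, and it extends by the continuation principle. Summation by parts gives

$$N\langle g,F\rangle=\sum_x\nabla g(x)\,\tilde F(x), \tag{S6}$$

where $\nabla g$ is the backward difference on the lattice.

Now $\nabla g$ consists of the jumps of $g$ at the points $\beta\in\Sigma$, plus a sequence of total variation $O(1/N)$. Apply (S6) a second time to that sequence. We obtain

$$\mathcal K_N=\mathcal K+\frac1N\sum_{\beta\in\Sigma}J_\beta\,\Omega_\beta+O\bigl(N^{-1}+N^{-2}Y^k\bigr). \tag{S7}$$

The column $J_\beta$ lists $z$ times the jumps of $g$ at $\beta$, and is independent of $N$. The row $\Omega_\beta$ lists the values $\tilde F(x_\beta)$, where $x_c=(N+1)/2$. Its norm is $O(Y^k)$.

**Nongeneric windows.** The slow rows are treated as before, since $\kappa_0$ is smooth at $c$. For the fast rows we use two facts. First, $B_\epsilon^{\mathsf T}$ is a convolution of $\ell^1$ norm $O(n)$ followed by subsampling, so it multiplies total variation by at most $O(n)$. Second, $B$ is bounded on $\ell^2$. Together with (S6), these give

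$$\mathcal K_N=\mathcal K'+O(n^mY^k/N).$$

Here $\mathcal K'$ is bounded, and differs from $\mathcal K$ only in the block with fast rows and slow columns. That block does not affect the determinant, because the fast columns vanish.

**Conclusion.** If $\Delta_P(z)\ge1/n$, then $Y\le Cn\max\{1,\gamma\}^n$. Fredholm determinants are locally Lipschitz in trace norm, so Eq. (4) follows for these $z$. The maximum principle extends it to the omitted discs of radius $1/n$. ∎

For the sharper rate, let $W$ be generic with $k=1$. Let $1/z_*$ be a member of (5) with $D(z_*)\ne0$. On the circle $|z-z_*|=L/N$ we have $Y\le C(n+N/L)$. Then (S7) gives $\det(1-\mathcal K_N)=D(z_*)+O(1/L)+o(1)$. For large fixed $L$, the argument principle places exactly one zero of $\det(1-z\,\mathcal U)$ inside this circle.

### S6. Proof of Theorem 2

Now $k=1$ and exactly one arrow leaves each vertex. The path from $\beta\in\Sigma$ is therefore unique, and its labels define $\bar p_\beta=\sum_j\epsilon_j2^{-j}\in(0,1)$. Put

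$$y_N=\frac{(z/\sqrt2)^n}N,\qquad\omega_\beta=(z/\sqrt2)^{-n}\,\Omega_\beta .$$

By Lemma 1, $P\omega_\beta$ is holomorphic and locally uniformly bounded in the annulus $\sqrt2<|z|<2^{5/2}$. It suffices to prove the lower bounds along a subsequence of any given sequence of $N$. By Montel's theorem we may assume that the scalar functions below converge to meromorphic limits.

**Upper bound in (a).** On $|z|=4$, Eq. (S7) writes $\mathcal K_N$ as a matrix of bounded trace norm plus a matrix of rank at most 3 and norm $O(|y_N|)$. Weyl's inequalities for singular values give $|\det(1-z\,\mathcal U)|\le C|y_N|^3$. By Jensen's formula, the number of zeros in $|z|\le R_1$ is at most

$$\frac{3n\ln(4/2^{3/2})+C}{\ln(4/R_1)} .$$

Take $R_1=2^{3/2}+O(\varepsilon)$.

**A loop that cannot vanish.** Let $A_{\beta\beta'}=\omega_\beta(1-\mathcal K)^{-1}J_{\beta'}$. Where $y_N$ is bounded, and away from the zeros of $PD$, Eq. (S7) gives

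$$\det(1-\mathcal K_N)=D(z)\det\bigl(1-y_NA(z)\bigr)+o(1). \tag{S8}$$

The jump of $g$ at $c$ comes only from $\kappa_1$. So $J_c$ has only fast components, and $(1-\mathcal K)^{-1}J_c=J_c$. Resumming its Fourier series gives, up to a negligible error, $\Omega_\beta J_c=z\tilde F(x_\beta)$ with

$$F=(1-z\mathcal M)^{-1}f,\qquad f(\xi)=\frac{i\sqrt2\,e^{i\pi\xi}}{\sin(\pi\xi/N)} . \tag{S9}$$

We claim that no limit of $\omega_\beta J_c$ vanishes identically. Once the path from $\beta$ has reached the loop, split the time as $t_0+Ti$, with $T$ consecutive values of $t_0$. Each $t_0$ contributes the series (S4), multiplied by $(z/\sqrt2)^{t_0}$ and by a unimodular multiple of $e_{\bar p_\beta}(\xi)$.

The coefficient of its pole at $\zeta=2^T$ is $f_*'(0)\,u$. Here $|f_*'(0)|\asymp1$, because $p_*\ne\frac12$. Also $|u|\asymp N$, because $\beta$ is not on the cycle. Passing to $\tilde F$ multiplies the coefficient by $h(\bar p_\beta)\neq0$, up to $O(1)$.

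The powers $z^{t_0}$ are orthogonal over the $T$ roots of $\zeta=2^T$. At one root at least, the total residue is therefore of order $N$. Since $|z/\sqrt2|^n\asymp N$ there, the limit of $\omega_\beta J_c$ has a pole. In particular $A_{cc}\not\equiv0$ in the limit.

**Translating the window.** Near $N\beta$, the definition of $\mathcal M$ gives, for any $f$,

$$\frac{d}{d\xi}\bigl[e_{-\bar p_\beta}\,\mathcal M^tf\bigr]=O\bigl(2^{-3t/2}\|f\|_{C^1}\bigr).$$

For $\sqrt2<|z|<2^{3/2}$ these derivatives are summable against $z^t$. Hence $F(\xi+1)-e^{2\pi i\bar p_\beta}F(\xi)=O(1)$, which is $o(\gamma^n)$.

A translation by $j$ sites changes $x_a$ and $x_b$, but not $x_c$, $F$, $J_\beta$ or $\mathcal K$. In the limit, and by analytic continuation throughout the annulus,

$$\operatorname{Tr}A^{(j)}=A_{cc}+e^{2\pi ij\bar p_a}A_{aa}+e^{2\pi ij\bar p_b}A_{bb}.$$

If this vanished identically for $j=0,1,2$, eliminating $A_{aa}$ and $A_{bb}$ would give

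$$(1-e^{2\pi i\bar p_a})(1-e^{2\pi i\bar p_b})A_{cc}\equiv0,$$

which is false. So $\operatorname{Tr}A\not\equiv0$ for one of the three windows.

**Counting.** Take closed arcs of $|z_0|=2^{3/2}$ that avoid the finitely many zeros of $P$, $D$ and $\operatorname{Tr}A$. On them, the polynomial $y\mapsto\det[1-yA(z_0)]$ has a root whose modulus lies between $1/\|A\|$ and $3/|\operatorname{Tr}A|$.

Put $z=z_0e^{u/n}$. Then $y_N=b_Ne^u$, with $\frac12<|b_N|\le1$. The leading term of (S8) thus has zeros in $u$ with bounded real part, repeated with period $2\pi i$.

Fix $L$. By Hurwitz's theorem and compactness, for large $N$ every sector of angle $2\pi L/n$ over these arcs contains at least $L-1$ zeros within $O(1/n)$ of the circle. Letting $L$ grow and the arcs exhaust the circle proves (a).

**The central window.** Here $\Sigma=\{a,b\}$, and the edges are the two preimages of $c$. We keep the notation $J_c$ for $z$ times the jumps $\jmath_\alpha$ of the $v_\alpha$ at $c$. The only nonsmooth iterate is $v^{(1)}$ in the fast rows. Near the edge $\beta=\tau_\epsilon c$, it is a smooth function plus

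$$\jmath_\alpha\sum_{d>2(N\beta-y)}\frac{i\,(s-e^{i\pi d})\,\chi(d/N)}{\sqrt2\,\pi d},$$

where $d$ runs over half-integers. At the edge this equals $is\jmath_\alpha\ln N/(\sqrt2\pi)+O(1)$. Its first differences in $y$ have bounded total variation. The sign $s$ cancels the sign of the jump of $1_W$. Two applications of (S6) give

$$\mathcal K_N=\mathcal K'+\frac{iz\ln N}{\sqrt2\,\pi N}\,J_c\,(\Omega_a+\Omega_b)+O(Y/N).$$

The reflection $f(\xi)\mapsto e^{2\pi i\xi}f(N-\xi)$ commutes with $\mathcal M$ and fixes the source in (S9). On the lattice this means $F(N-x)=-F(x)$. Hence $\tilde F(N+1-x)=\tilde F(x)$ up to negligible errors. Since $x_b=N+1-x_a$, the two edges contribute equally. Where $y_N\ln N$ is bounded, and away from the zeros of $PD$,

$$\det(1-\mathcal K_N)=D(z)\Bigl[1-\frac{i\sqrt2\,z}{\pi}\,y_N\ln N\;\omega_aJ_c\Bigr]+o(1).$$

We showed above that $\omega_aJ_c$ has a nonzero limit. The counting argument, with $z=z_0e^{(u-\ln\ln N)/n}$, proves (b). ∎

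### S7. Proof of the Proposition

Let $W=[\frac14,\frac34]$ and $\mathcal Lf=\Lambda f$ with $\Lambda\ne0$. Put $x=q-\frac12$. By reflection symmetry we may take $f$ even or odd in $x$. For $0<x<\frac14$, Eq. (3) reads

$$\Lambda f(x)=-\frac i{\sqrt2}\int_{-1/4}^{1/4}\frac{f(x')\,dx'}{\cos\pi(x+i0-2x')} .$$

So $f$ continues to the upper half plane, locally in the Hardy class $H^2$.

Set $t=\sin^2\pi x$. Write $f=\varphi(t)\cos\pi x$ in the even case and $f=\varphi(t)\sin\pi x$ in the odd case. Folding the integral gives

$$\Lambda\varphi(t)=\frac{i}{\sqrt2\,\pi}\int_0^{1/2}\frac{Q(t')\,\varphi(t')\,dt'}{(1-2t')^2-t},\qquad Q_{\rm even}=-\frac{1-2t'}{\sqrt{t'}},\quad Q_{\rm odd}=2\sqrt{t'} .$$

Deform the contour to the semicircle $t'=\frac12\cos\theta'\,e^{i\theta'}$, $0<\theta'<\frac\pi2$. No pole is crossed when $\operatorname{Im}t>0$, because $(1-2t')^2$ stays in the lower half plane.

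Take $t$ on the same semicircle, and put $y=\cos\theta$ and $y'=\cos\theta'$. Then $(1-2t')^2=-\sin^2\theta'\,e^{2i\theta'}$. Using $\cos(2\theta'-\theta)\ge y\cos2\theta'$, we find

$$|(1-2t')^2-t|^2\ge\Delta^2\equiv(1-y^2)\sin^4\theta'+y^2/4 .$$

Regarding $\varphi$ as a function of $y$, we obtain

$$|\Lambda\varphi(y)|\le\frac1\pi\int_0^1\frac{|\varphi(v^2)|\,dv}{\Delta}\quad(\text{even},\ y'=v^2),\qquad|\Lambda\varphi(y)|\le\frac1{2\pi}\int_0^{\pi/2}\frac{\sqrt{y'}\,|\varphi(y')|\,d\theta'}{\Delta}\quad(\text{odd}).$$

The function $f$ is integrable on the contour, and $\Delta$ vanishes only at $y=0$, $y'=1$. Hence $\varphi$ is bounded away from $y=0$, and one more use of the inequalities shows that it is dominated by the weights chosen below. It remains to bound the action of each kernel on its weight.

*Even case.* The function $I(y)=\pi^{-1}\int_0^1dv/\Delta$ is convex in $y^2$, and $I(1)=2/\pi$. Splitting $1=v^3+(1-v^3)$ in the numerator gives

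$$I(y)\le\frac{1+\frac14\ln(4/y)}{\pi\sqrt{1-y^2}} .$$

Let $\ell(y)=\max\{0,\ln(0.1/y)\}$. The last bound for $y\le0.1$, and convexity for $y\ge0.1$, give $I\le2/\pi+0.08\,\ell$.

Where $\ell(v^2)\neq0$ we have $\Delta\ge\frac12$, so the kernel maps $\ell$ to at most $4\sqrt{0.1}/\pi<0.403$. It therefore maps the weight $1+0.12\,\ell$ to at most

$$\frac2\pi+0.12\times0.403+0.08\,\ell\le0.685\,(1+0.12\,\ell).$$

Hence $|\Lambda|\le0.685$.

*Odd case.* With the weight $y^{-1/2}$, we get $|\Lambda|\le\sup_y\frac{\sqrt y}{2\pi}\int_0^{\pi/2}d\theta'/\Delta$.

- For $y\ge0.8$, the bound $\Delta\ge y/2$ makes this at most $1/(2\sqrt y)<0.56$.
- For $y\le0.8$, the bound $\sqrt2\,\Delta\ge\sqrt{1-y^2}\sin^2\theta'+y/2$ makes it at most $\frac12\bigl(y/2+\sqrt{1-y^2}\bigr)^{-1/2}\le\frac12$.

Hence $|\Lambda|<0.56$. The statement about the doublet now follows from Theorem 1. ∎

---

## References

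[1] C. Gérard and J. Sjöstrand, Commun. Math. Phys. **108**, 391 (1987).

[2] Y. Borns-Weil, *The spectrum of an almost maximally open quantized cat map*, arXiv:2203.13898.

[3] S. Dyatlov and L. Jin, Commun. Math. Phys. **354**, 269 (2017).

[4] F. Toscano, R. O. Vallejos, and M. Saraceno, Nonlinearity **10**, 965 (1997).

[5] N. Burq, Astérisque **242** (1997); L. Hillairet and J. Wunsch, *On resonances generated by conic diffraction*, arXiv:1706.07869.

[6] L. Ermann, *Fractal period locking and action-quantized resonances in the open quantum baker map*, arXiv:2610.23573.

[7] L. Ermann, *The Thue-Morse route to chaos in the open quantum baker map*, arXiv:2611.28242.

[8] L. Ermann and G. G. Carlo, *How a quantum repeller is built*, arXiv:2612.15327.

[9] N. L. Balazs and A. Voros, Ann. Phys. (N.Y.) **190**, 1 (1989); M. Saraceno, Ann. Phys. (N.Y.) **199**, 37 (1990).

[10] S. Bullett and P. Sentenac, Math. Proc. Cambridge Philos. Soc. **115**, 451 (1994).

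[11] P. Glendinning and N. Sidorov, Ergodic Theory Dynam. Systems **35**, 1208 (2015).

[12] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (AMS, Providence, 1969), Chap. IV.

[13] F.-M. Dittes, E. Doron, and U. Smilansky, Phys. Rev. E **49**, R963 (1994).
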